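\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Lin}{\mathbf{L}}
\newcommand{\lin}{\mathbf{l}}
\newcommand{\und}{\underline}
\newcommand{\GrB}{\textnormal{\texttt{GrB}}}
\newcommand{\SymmVB}{\textnormal{\texttt{SymmVB}}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\w}{w}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{A Polarisation Identity for Symmetric Multiple Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
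We give a short proof of the theorem of Bruce, Grabowski and Rotkiewicz that the \emph{full linearisation} and the \emph{diagonalisation} are mutually inverse equivalences between graded bundles of degree $k$ and symmetric $k$-fold vector bundles. The isomorphism from a symmetric $k$-fold vector bundle to the full linearisation of its diagonal is given by one coordinate-free formula, a sum over injections of finite sets. The formula extends the classical polarisation identity and is visibly natural, so that transition functions and morphisms need no separate study.

\medskip\noindent
\emph{Mathematics Subject Classification:} 55R10; 58A32; 58A50.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and background}

\subsection{Motivation and summary of the proof}

A \emph{graded bundle}, in the sense of Grabowski and Rotkiewicz \cite{GR12}, is a fibre bundle whose fibre coordinates carry positive integer weights and transform by weight-preserving polynomials. The model is the higher tangent bundle $\sT^kM$. It lies in the iterated tangent bundle $\sT^{(k)}M=\sT\cdots\sT M$, which is a $k$-fold vector bundle, as the fixed point set of the symmetric group $\Sg_k$.

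Bruce, Grabowski and Rotkiewicz \cite{BGR} showed that this picture is general. Their full linearisation functor $\Lin$ is an equivalence from graded bundles of degree $k$ to \emph{symmetric} $k$-fold vector bundles, and its inverse takes the fixed point set, or \emph{diagonal}. In this paper we give a simpler proof of their theorem, for all $k$ and for morphisms over arbitrary maps of the bases.

The real task is to recover a symmetric $k$-fold vector bundle $D$, naturally, from its diagonal $F$. Our guide is the polarisation identity: if $\phi$ is a $k$-linear form, not necessarily symmetric, and $\theta_1,\dots,\theta_k$ are commuting variables of square zero, then
\begin{equation}\label{eq:classical}
\phi(v,\dots,v)=\sum_{g\in\Sg_k}\phi(v_{g(1)},\dots,v_{g(k)})\,\theta_1\cdots\theta_k,
\qquad v=\theta_1v_1+\dots+\theta_kv_k.
\end{equation}
On $D$ there is no addition with which to form $v$. The right-hand side, however, uses only the group action. We shall use it to \emph{define} $v$, as a point of $F$ with nilpotent coordinates, and such points make up $\Lin F$.

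Let us compare this with the known proofs. In \cite{BGR} one averages a chart of $D$ so that $\Sg_k$ permutes the coordinates, and defines a map $D\to\Lin F$ in that chart. Its independence of the chart is left to the reader, and morphisms are then treated through the symmetries of their coefficients. Vishnyakova \cite{V} gave another proof, which is the closest to ours in its description of $\Lin F$. She introduces multiplicity-free manifolds, constructs among them a covering of a graded manifold with a universal property, and determines the $\Sg_k$-invariant functions on it.

There is also a signed version of the theorem, for $N$-manifolds. Degree two is due to Jotz Lean \cite{JL} and del Carpio-Marek \cite{CM}. Heuer and Jotz \cite{HJ} treat all degrees by proving an equivariant decomposition theorem and comparing cocycles, and Grabowska, Grabowski and Rotkiewicz \cite{GGR} extend polarisation to supermanifolds. We stay in the purely even setting.

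The present proof can be summarised as follows:
\begin{itemize}\itemsep=0pt
\item The points of $\Lin F$ are graded homomorphisms into the algebra generated by the $\theta_a$ (Proposition~\ref{prop:same}). The diagonal of $\Lin F$ is then seen at once to be $F$.
\item The right-hand side of \eqref{eq:classical} extends to a multiplicative operator $P$ on homogeneous functions on $D$ (Lemma~\ref{lem:P}).
\item The formula $\eta(d)(\phi|_F)=P\phi(d)$ defines a natural isomorphism $\eta\colon D\to\Lin F$ (Theorem~\ref{thm:main}).
\end{itemize}
The last formula is the new ingredient. It replaces the gluing and the analysis of morphisms in \cite{BGR}, and it requires no decomposition theorem, cocycles or description of invariant functions on $D$.

The other ingredients are known. Averaging a chart is the idea of \cite{BGR}; here it is done by $P$ itself. Points with values in a nilpotent algebra go back to Weil \cite{W}, and the description of graded bundles by their fibrewise polynomial algebras is developed in \cite{GJR}. Formula \eqref{eq:coordsL} below is, in other notation, the covering projection of \cite{V}. The multiplicativity of $P$ is a form of the familiar fact that symmetrisation turns concatenation into the shuffle product (cf.\ the norm map between Fock functors in \cite{AM}). No result of these works is assumed.

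\medskip
\textbf{Arrangement.} The rest of this section fixes the definitions. Section~\ref{sec:main} describes the two functors, looks briefly at degree two, and proves the theorem.

\subsection{Graded bundles and $k$-fold vector bundles}

Fix $k\ge1$, and write $\und{w}=\{1,\dots,w\}$. As in \cite{BGR}, we work with homogeneous atlases; see \cite{GR09,GR12} for equivalent descriptions.

A \emph{graded bundle of degree $k$} is a fibre bundle $F\to M$ with a vector field $\Delta$ and local trivialisations $F|_U\simeq U\times\R^n$, with coordinates $(x^A,u^i_w)$, $1\le w\le k$, in which
\[
\Delta=\sum_{w,i}w\,u^i_w\,\partial_{u^i_w}.
\]
A function $f$ has \emph{weight} $\w(f)=w$ if $\Delta f=wf$. Morphisms are smooth maps relating the vector fields $\Delta$. This category is denoted by $\GrB[k]$.

A \emph{$k$-fold vector bundle} is a fibre bundle $D\to M$ with Euler vector fields $\Delta_1,\dots,\Delta_k$ and local trivialisations $D|_U\simeq U\times\R^n$, with coordinates $(x^A,y^i_I)$, $\varnothing\ne I\subset\und k$, in which
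\[
\Delta_a=\sum_{I\ni a}\sum_i y^i_I\,\partial_{y^i_I}.
\]
A function $\phi$ has \emph{weight} $I\subset\und k$ if $\Delta_a\phi=\phi$ for $a\in I$ and $\Delta_a\phi=0$ for $a\notin I$. By a \emph{homogeneous function} on $D$ we always mean a smooth function of such a weight, defined over an open subset of $M$. Morphisms are smooth maps relating the Euler vector fields in the given order.

In both cases morphisms send fibres to fibres, since the projection onto the zero section $M$ is the limit of the backward flow of $\Delta$, respectively $\sum_a\Delta_a$. A function of weight $n$ on $F$ is polynomial in the fibre coordinates: differentiate $f(x,t^wu_w)=t^nf(x,u_w)$ $n$ times at $t=0$ (cf.\ \cite{GR12}). Applying this to $(D,\sum_a\Delta_a)$ and comparing monomials, we see that a function of weight $I$ on $D$ is, in any chart, a sum of terms
\begin{equation}\label{eq:monomials}
c(x)\,y^{i_1}_{I_1}\cdots y^{i_n}_{I_n},\qquad I=I_1\sqcup\dots\sqcup I_n.
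\end{equation}

It follows from \eqref{eq:monomials} that the \emph{building bundles} and the \emph{cores},
\[
E_I=\{y_J=0\ \text{for}\ J\ne I\},\qquad
C_{ab}=\{y_J=0\ \text{whenever}\ J\ \text{contains exactly one of}\ a,b\},
\]
do not depend on the chart. For the same reason $E_I\to M$ is a vector bundle with linear coordinates $y^i_I$, and morphisms restrict to vector bundle morphisms $E_I\to E'_I$.

\subsection{The linearisation and its iterates}\label{ssec:lin}

The vertical bundle of a graded bundle $F$ of degree $k$ has coordinates $(x^A,u^i_w,\dot u^i_w)$. Give $\dot u^i_w$ the weight $w-1$ and discard the coordinates $u^i_k$. The result is the \emph{linearisation} $\lin F$ of \cite{BGG}, a graded bundle of degree $k-1$ with an additional Euler vector field which counts the dots. On morphisms $\lin$ acts by differentiation.

In \cite{BGR} the full linearisation is defined as the iterate $\lin^{(k-1)}F$. It receives its $\Sg_k$-action through an embedding in $\sT^{(k)}F$. Recall that a function $f$ on $F$ has lifts $f^{(I)}$ to $\sT^{(k)}F$, obtained by differentiating once in each direction $a\in I\subset\und k$, and that the canonical flips of $\sT^{(k)}F$ permute the directions.

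\section{Graded bundles vs symmetric $k$-fold vector bundles}\label{sec:main}

\subsection{The full linearisation functor via homomorphisms}

Consider the commutative algebra
\[
W=\R[\theta_1,\dots,\theta_k]/(\theta_1^2,\dots,\theta_k^2),
\]
with basis $\theta_I=\prod_{a\in I}\theta_a$, graded by $\w(\theta_I)=|I|$. For a graded bundle $F\to M$ of degree $k$, let $\A(F_m)=\R[u^i_w]$ be the graded algebra of polynomial functions on the fibre over $m$.

\begin{Definition}\label{def:L}
The \emph{full linearisation} $\Lin F\to M$ has fibres
\[
(\Lin F)_m=\{\text{weight-preserving unital algebra homomorphisms}\ \lambda\colon\A(F_m)\to W\}.
\]
For a morphism $\varphi\colon F\to F'$ we put $\Lin\varphi(\lambda)=\lambda\circ\varphi^*$.
\end{Definition}

We write $\lambda(f)$ for $\lambda(f|_{F_m})$. A function $f$ of weight $w$ defines functions $f^{(I)}$ on $\Lin F$ by
\begin{equation}\label{eq:coordsL}
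\lambda(f)=\sum_{|I|=w}f^{(I)}(\lambda)\,\theta_I.
\end{equation}
A homomorphism can be prescribed freely on generators, so $\big(x^A,u_w^{i,(I)}\big)$, $|I|=w$, is a chart on $\Lin F$. For fibre coordinates $u_1,\dots,u_n$ of any weights, multiplication in $W$ gives
\begin{equation}\label{eq:Leibniz}
\big(c(x)\,u_1\cdots u_n\big)^{(I)}
=c(x)\sum_{\substack{I=I_1\sqcup\dots\sqcup I_n\\ |I_r|=\w(u_r)}}u_1^{(I_1)}\cdots u_n^{(I_n)}.
\end{equation}
This describes both the changes of charts and the maps $\Lin\varphi$. Hence $\Lin$ is a functor to $k$-fold vector bundles, with $u^{(I)}$ of weight $I$. A permutation $g\in\Sg_k$ acts on $W$ by $\theta_a\mapsto\theta_{g(a)}$, and on $\Lin F$ by $\sigma_g\lambda=g\circ\lambda$. This action commutes with every $\Lin\varphi$, and
\begin{equation}\label{eq:actionL}
u^{(I)}\circ\sigma_g^{-1}=u^{(g(I))}.
\end{equation}

The next statement serves only to confirm that this is the functor of \cite{BGR}.

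\begin{Proposition}\label{prop:same}
The bundle $\Lin F$ is naturally isomorphic to $\lin^{(k-1)}F$, and to the locus in $\sT^{(k)}F$ where $f^{(I)}=0$ for all coordinates $f$ and all $I$ with $|I|\ne\w(f)$. The maps $\sigma_g$ correspond to the canonical flips.
\end{Proposition}

\begin{proof}
It suffices to see that in both cases morphisms, including changes of charts, are given by \eqref{eq:Leibniz}. On $\sT^{(k)}F$ the lift of a monomial is computed by the Leibniz rule. On the stated locus only the terms of \eqref{eq:Leibniz} survive, and none survives if $|I|$ differs from the weight of the monomial. The flips act by \eqref{eq:actionL}.

For the iterate, label the successive differentiations by $2,\dots,k$. By induction on $r$, the coordinates of $\lin^{(r)}F$ are the $x^A$ and those derivatives $u^{(J)}$, $J\subset\{2,\dots,r+1\}$, whose remaining weight $\w(u)-|J|$ lies between $0$ and $k-r$. They obey the Leibniz rule, with $x$ held constant and derivatives of negative remaining weight set to zero. For $r=k-1$ the remaining weight is $0$ or $1$; in the second case add the label $1$ to $J$. Remaining weights add under multiplication, so in each Leibniz term the label $1$, when present, goes to exactly one factor. This gives \eqref{eq:Leibniz}.
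\end{proof}

\subsection{Symmetric $k$-fold vector bundles and the degree two case}

\begin{Definition}[\cite{BGR}]
A \emph{symmetric $k$-fold vector bundle} is a $k$-fold vector bundle $D$ with a smooth action $g\mapsto\sigma_g$ of $\Sg_k$ such that $\sigma_g$ relates $\Delta_a$ to $\Delta_{g(a)}$ for all $a$, and
\begin{equation}\label{eq:core}
\sigma_{(a\,b)}\ \text{is the identity on}\ C_{ab}\qquad\text{for all}\ a\ne b.
\end{equation}
Together with the equivariant morphisms, these form the category $\SymmVB[k]$. The \emph{diagonalisation} $\Diag D$ is the fixed point set of $\Sg_k$, with the restriction of $\Delta_1+\dots+\Delta_k$. On morphisms $\Diag$ acts by restriction.
\end{Definition}

That $\Diag D$ is a graded bundle will be part of the proof. Since $M\subset C_{ab}$, every $\sigma_g$ covers the identity of $M$. We write $g\phi=\phi\circ\sigma_g^{-1}$. If $\phi$ has weight $I$, then $g\phi$ has weight $g(I)$.

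\begin{Example}
The bundle $\Lin F$ is symmetric by \eqref{eq:actionL}: the transposition $(a\,b)$ only permutes coordinates which vanish on $C_{ab}$. Thus $\Lin$ is a functor $\GrB[k]\to\SymmVB[k]$.
\end{Example}

\begin{Example}\label{ex:two}
Already for $k=2$, a map $D\to\Lin(\Diag D)$ defined by matching coordinates may depend on the chart. Let $D=\R^3$, with coordinates $y_1,y_2,z$ of weights $\{1\},\{2\},\{1,2\}$, and let the transposition exchange $y_1,y_2$ and fix $z$. It also fixes $z'=z+y_1y_2$. On the diagonal $y_1=y_2=y$ we have $z'=z+y^2$, and so
\[
z'^{(12)}=z^{(12)}+2y^{(1)}y^{(2)}.
\]
The rule $y^{(a)}\mapsto y_a$, $z^{(12)}\mapsto cz$ therefore has the same form in both charts only for $c=2$. (Such factorials have to be supplied in the local formulas of \cite{BGR}.) The chart-free rule is $(\phi|_{\Diag D})^{(12)}\mapsto\phi+(1\,2)\phi$, for every $\phi$ of weight $\{1,2\}$.
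\end{Example}

\subsection{The equivalence in arbitrary degree}

\begin{Theorem}[Bruce--Grabowski--Rotkiewicz]\label{thm:main}
The functors $\Lin\colon\GrB[k]\to\SymmVB[k]$ and $\Diag\colon\SymmVB[k]\to\GrB[k]$ are mutually inverse equivalences: there are natural isomorphisms
\[
\iota\colon F\to\Diag(\Lin F),\qquad \eta\colon D\to\Lin(\Diag D).
\]
\end{Theorem}

Before the proof, we extend the chart-free rule of Example~\ref{ex:two} to all weights.

\begin{Lemma}\label{lem:P}
Let $\phi$ be a function of weight $I$ on a symmetric $k$-fold vector bundle $D$. For an injection $j\colon I\to\und k$, the function $j\phi:=g\phi$ is the same for all $g\in\Sg_k$ extending $j$. The $W$-valued function
\[
P\phi=\sum_{j\colon I\hookrightarrow\und k}(j\phi)\,\theta_{j(I)}
\]
is additive in $\phi$, equals $\phi$ when $I=\varnothing$, and satisfies
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $P(g\phi)=P\phi$ for all $g\in\Sg_k$;
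\item[$(b)$] $P(\phi\chi)=P\phi\cdot P\chi$ if the weight $J$ of $\chi$ is disjoint from $I$;
\item[$(c)$] $P(\phi\circ\psi)=(P\phi)\circ\psi$ for every morphism $\psi$ of $\SymmVB[k]$ with target $D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Two extensions of $j$ differ, on the right, by a product of transpositions $(a\,b)$ with $a,b\notin I$. For such a transposition both $\phi$ and $(a\,b)\phi$ have weight $I$, so by \eqref{eq:monomials} they depend only on $x$ and the $y_K$ with $K\subset I$. These coordinates are unconstrained on $C_{ab}$, where the two functions agree by \eqref{eq:core}. Hence $(a\,b)\phi=\phi$, and $j\phi$ is well defined.

Additivity and the case $I=\varnothing$ are immediate. For $(a)$, reindex the sum by $j\mapsto j\circ g|_I$. For $(b)$, an injection $j$ of $I\sqcup J$ is a pair of injections $j_1$ of $I$ and $j_2$ of $J$ with disjoint images, and $j(\phi\chi)=(j_1\phi)(j_2\chi)$. The pairs with overlapping images contribute nothing to $P\phi\cdot P\chi$, because $\theta_a^2=0$. Finally, $(c)$ holds term by term, since $\psi$ is equivariant.
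\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The isomorphism $\iota$.} Put $s=\theta_1+\dots+\theta_k$. For $w\le k$, the invariant elements of weight $w$ in $W$ are the multiples of $s^w=w!\sum_{|I|=w}\theta_I$. So the fixed points in $\Lin F$ are exactly the homomorphisms
\[
\iota(q)\colon\ f\mapsto f(q)\,s^{\w(f)},\qquad q\in F.
\]
This formula is natural in $F$. In coordinates it reads $\iota^*u_w^{i,(I)}=w!\,u^i_w$, so $\iota$ is an isomorphism of graded bundles onto $\Diag(\Lin F)$.

\medskip
\emph{A chart on $D$.} Let now $D$ be symmetric, and put $F=\Diag D$. Take any chart $(x^A,y^i_I)$ over $U\subset M$, and define functions $z^i_I$ of weight $I$ by
\[
Py^i_{\und w}=\sum_{|I|=w}z^i_I\,\theta_I,
\qquad\text{that is,}\qquad
z^i_I=\sum_{j\colon\und w\,\xrightarrow{\sim}\,I}j\,y^i_{\und w}
\qquad(1\le w\le k).
\]
Then $gz^i_I=z^i_{g(I)}$. We claim that $(x^A,z^i_I)$ is a chart.

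For distinct $a,b\in\und w$ we have $E_{\und w}\subset C_{ab}$. By \eqref{eq:core} the permutations of $\und w$ therefore fix $E_{\und w}$ pointwise, and $z^i_{\und w}=w!\,y^i_{\und w}$ on $E_{\und w}$. If $I=g(\und w)$, then $\sigma_g$ is a vector bundle isomorphism $E_{\und w}\to E_I$, so the $z^i_I$ restrict to linear coordinates on $E_I$. By \eqref{eq:monomials} this means that
\[
z_I=T_I(x)\,y_I+\big(\text{a polynomial in the}\ y_J,\ J\subsetneq I,\ \text{with coefficients in}\ C^\infty(U)\big),
\]
with $T_I(x)$ an invertible matrix. These equations can be solved for the $y_I$ by induction on $|I|$, which proves the claim.

In this chart $F$ is given by $z^i_I=z^i_J$ for $|I|=|J|$. The common value is $w!\,u^i_w$, where $u^i_w:=y^i_{\und w}|_F$. Hence $F$ is a graded bundle of degree $k$ with charts $(x^A,u^i_w)$. Morphisms of $\SymmVB[k]$ preserve fixed points and the total weight, so $\Diag$ is a functor to $\GrB[k]$.

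\medskip
\emph{The isomorphism $\eta$.} For $d\in D|_U$, define the homomorphism $\eta(d)\in\Lin F$, over the same point of $M$, on generators by
\[
\eta(d)(u^i_w)=Py^i_{\und w}(d),\qquad\text{that is,}\qquad \eta^*u_w^{i,(I)}=z^i_I.
\]
This matches two charts with the same weights and the same action of $\Sg_k$, so $\eta\colon D|_U\to\Lin F|_U$ is an isomorphism in $\SymmVB[k]$. We claim the \emph{polarisation identity}
\begin{equation}\label{eq:main}
\boxed{\ \eta(d)(\phi|_F)=P\phi(d)\ }
\end{equation}
for every homogeneous function $\phi$ defined at $d$. It holds for functions on the base, and by definition for $\phi=y^i_{\und w}$. Both sides are additive, and by $(a)$ neither changes when $\phi$ is replaced by $g\phi$, so it holds for $\phi=z^i_I$. By $(b)$ both sides are multiplicative on functions of disjoint weights. So it holds for all $\phi$, by \eqref{eq:monomials} in the chart $(x^A,z^i_I)$.

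The identity \eqref{eq:main} determines $\eta(d)$, since the restrictions $\phi|_F$ generate the algebra of the fibre, and it mentions no chart. Thus $\eta$ is a globally defined isomorphism $D\to\Lin F$. Finally, let $\psi\colon D\to D'$ be a morphism, and let $F'$, $\eta'$ correspond to $D'$. For every homogeneous $\phi$ on $D'$, \eqref{eq:main} and $(c)$ give
\[
\big(\Lin(\psi|_F)\,\eta(d)\big)(\phi|_{F'})
=\eta(d)\big((\phi\circ\psi)|_F\big)
=P(\phi\circ\psi)(d)
=P\phi(\psi(d))
=\eta'(\psi(d))(\phi|_{F'}).
\]
Hence $\Lin(\psi|_F)\circ\eta=\eta'\circ\psi$, and $\eta$ is natural.
\end{proof}

\begin{Example}
Let $D=V\times\dots\times V$, the product of $k$ copies of a vector space, permuted by $\Sg_k$. Then $F=V$, and $\eta(v_1,\dots,v_k)$ is evaluation at $\theta_1v_1+\dots+\theta_kv_k$. A function of weight $\und k$ is a $k$-linear form, and for it \eqref{eq:main} is the classical identity \eqref{eq:classical}.
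\end{Example}

\end{document}
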